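\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{introtheo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Zq}{\mathbf{Z}_{q,n}^+}
\newcommand{\htrq}{\widehat{\mathbf{tr}}_q}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\aaa}{\mathfrak{a}}
\DeclareMathOperator{\arccosh}{arccosh}

\title[The quantum $n$-dimer model at large rank]{Exact free energy and crystallization of the quantum $n$-dimer model at large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the quantum $n$-dimer model on the honeycomb graph for large $n$, uniformly in $q\geq1$. The free energy per color is an explicit function of $t=n\log q$, given by elliptic integrals, with an essential singularity of size $e^{-\pi^2/t}$ at the classical point. For every $q>1$ and all large $n$ the model breaks translation symmetry and has three crystalline Gibbs measures, whose order parameter we compute. This happens as soon as $n\log q$ is bounded away from zero. We also find the large rank free energy of the square grid.
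\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior, on large graphs, of a model of random webs weighted by their quantum invariants. The model deforms a system of $n$ independent dimer covers by a parameter $q$. We show that when $n$ is large the deformation can be solved, and that a very small deformation is enough to turn the critical dimer liquid into a crystal.

\subsection{The quantum \texorpdfstring{$n$}{n}-dimer model}

An \emph{$n$-multiweb} in a planar bipartite graph $G$ assigns multiplicities $m_e\geq0$ to the edges, with sum $n$ at each vertex. Douglas, Kenyon, Ovenhouse, Panitch and Tata \cite{DKOPT} give each multiweb a normalized quantum trace $\htrq(m)$, a version of the $U_q(\mathfrak{sl}_n)$ invariant of \cite{MOY}. It is a symmetric Laurent polynomial in $q$ with nonnegative coefficients. Their partition function is
$$
\Zq(G)=\sum_m\htrq(m).
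$$
For $q>0$ the traces define a probability measure on multiwebs, and by symmetry we may take $q\geq1$. For $n=2$ this is the double dimer model with weight $q+q^{-1}$ per loop.

\subsection{The classical (\texorpdfstring{$q=1$}{q=1}) case}

At $q=1$ the random multiweb is the sum of $n$ independent uniform dimer covers \cite{DKS}. On the honeycomb with flat boundary conditions, every edge then has mean multiplicity $n/3$, and correlations decay like a power of the distance \cite{KOS}. The loops formed by two dimer covers have been studied in depth; see \cite{Kenyon,Dubedat,BC} and, for convergence to $\mathrm{CLE}_4$ on the square grid in a half-plane, \cite{OAI}.

For $q\neq1$ the partition function is not a determinant. The infinite volume computations of \cite{DKOPT} concern the second derivative at $q=1$. We know of no earlier result on the free energy or the phases of the model for $n\geq3$ and $q\neq1$.

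\subsection{The \texorpdfstring{$q>1$}{q>1} case: free energy}

For $\kappa\geq3$ put
\begin{equation}\label{eq:muA}
\mu(\kappa)=\log\kappa-\sum_{j\geq1}\frac{(3j)!}{3j\,(j!)^3}\,\kappa^{-3j},
\qquad
A(\kappa)=2\int_{u_0}^1\arccosh\frac{(\kappa-u)\sqrt u}{2}\,\frac{du}{u},
\end{equation}
where $u_0\in(0,1]$ solves $(\kappa-u_0)\sqrt{u_0}=2$. Both functions belong to the elliptic curve $z+w+(zw)^{-1}=\kappa$: the first is its Mahler measure, and the second is the area of a piece of its real oval in logarithmic coordinates. Define $F(0)=\mu(3)/6$ and, for $t>0$,
\begin{equation}\label{eq:F}
F(t)=\frac16\max_{\kappa\geq3}\Big(\mu(\kappa)-\frac{A(\kappa)}{2t}\Big).
\end{equation}
Flat sequences of subgraphs of the honeycomb are defined in Section \ref{ssec:graphs}.

\begin{introtheo}\label{thm:free}
Let $n\geq1$, $q\geq1$ and $t=n\log q$. The free energy per vertex
$$
f_n(q)=\lim_{L\to\infty}\frac{\log\Zq(G_L)}{|V(G_L)|}
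$$
exists, is the same for all flat sequences $(G_L)$, and satisfies
$$
-\frac t{12}\;\leq\; f_n(q)-nF(t)\;\leq\;\sqrt{tn\log(n+1)}+2\log(n+1).
$$
For $t>0$ the maximum in \eqref{eq:F} is attained only at the unique solution $\kappa_t>3$ of $A'(\kappa)=2t\mu'(\kappa)$. The function $F$ is real analytic on $(0,\infty)$, and
$$
F(t)-F(0)\sim\frac{3\sqrt3}{4\pi}\,e^{-\pi^2/t}\qquad(t\downarrow0).
$$
\end{introtheo}

We will see that $F(t)\geq\max(F(0),t/24)$. Hence $f_n(q)/nF(n\log q)\to1$ as $n\to\infty$, uniformly in $q\geq1$. The gain $F(t)-F(0)$ is invisible to every order of an expansion around $q=1$.

\subsection{The \texorpdfstring{$q>1$}{q>1} case: crystallization}

Color the faces of the honeycomb properly by $\Z/3$, and say that an edge has \emph{type} $b$ if it bounds no face of color $b$. Let $\Lambda$ be the lattice of translations preserving types. For $t>0$ put
$$
\delta(t)=\frac1{3t}\arccosh\frac{\kappa_t-1}{2}>0 .
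$$
Then $\delta(t)\sim\sqrt3\,t^{-1}e^{-\pi^2/2t}$ as $t\downarrow0$, and $\delta(t)\to\frac16$ as $t\to\infty$.

\begin{introtheo}\label{thm:crystal}
For all $t_0,r>0$ there are $n_0$ and $c>0$ with the following property. If $n\geq n_0$ and $t=n\log q\geq t_0$, then the quantum $n$-dimer model on the honeycomb has three distinct $\Lambda$-invariant Gibbs measures $\nu_1,\nu_2,\nu_3$, which are permuted by the translations of the honeycomb. For each edge $e$, with $\nu_b$-probability at least $1-e^{-cnt}$,
$$
\Big|\frac{m_e}n-\Big(\frac13-2\delta(t)\Big)\Big|\leq r\ \text{ if $e$ has type $b$},
\qquad
\Big|\frac{m_e}n-\Big(\frac13+\delta(t)\Big)\Big|\leq r\ \text{ otherwise}.
$$
The same estimate holds, with a random $b$ that does not depend on $e$, in every bulk limit of a flat sequence.
\end{introtheo}

Thus the web condenses on the hexagons of one color. In particular this happens for every fixed $q>1$ once $n$ is large, and the threshold in $\log q$ is $o(1/n)$. The interaction between any two colors may therefore be as weak as we like.

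The free energy of the square grid can be found in the same way. For $\kappa\geq4$ put
\begin{gather*}
\mu_\square(\kappa)=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log(\kappa-2\cos\alpha-2\cos\beta)\,d\alpha\,d\beta,\\
A_\square(\kappa)=\tfrac12\,\mathrm{Area}\{y\in\R^2:2\cosh y_1+2\cosh y_2\leq\kappa\}.
\end{gather*}

\begin{introtheo}\label{thm:square}
The free energy per vertex $f_n^\square(q)$ of the $2L\times2L$ square grids exists, and for $t>0$
$$
\lim_{n\to\infty}\frac{f^\square_n(e^{t/n})}{n}=\frac14\max_{\kappa\geq4}\Big(\mu_\square(\kappa)-\frac{A_\square(\kappa)}{2t}\Big).
$$
As $t\downarrow0$ the right side equals $\frac14\mu_\square(4)+(\frac2\pi+o(1))e^{-\pi^2/t}$.
\end{introtheo}

These are large rank theorems. They do not locate the transition for a fixed $n$, and they say nothing about $|q|=1$. We also do not prove exponential decay of correlations, or that there are no further Gibbs measures.

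\subsection{Method and earlier work}

Read the colors $1,\dots,n$ as time. At each vertex the $n$ dimers then trace out a lattice walk, and the quantum trace rewards the signed area swept by this walk. A chessboard estimate shows that nothing is lost by assuming that all the walks are mirror images of each other. What remains is an isoperimetric problem, whose Euler--Lagrange equation is an integrable flow on the weights of a periodic dimer model.

Our starting formula, in which colors interact in pairs, appears in work of Robert \cite{Robert}. Chessboard estimates are due to Fr\"ohlich, Israel, Lieb and Simon \cite{FILS}. Their usual form needs a torus that is cut in two by each mirror, which the three mirror directions of the honeycomb do not provide, so we prove a version for free energies in Section \ref{sec:chess}. The passage from such bounds to Gibbs measures by large deviations follows an idea of Biskup and Koteck\'y \cite{BK}. Our variational problem has the form of the dual action principle of Clarke and Ekeland \cite{CE}.

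The mechanism is a Peierls instability. Kennedy and Lieb \cite{KL} and Frank and Lieb \cite{FL} determined the optimal static distortions of fermionic systems, the latter on the honeycomb by reflection positivity. Kopper, Magnen and Rivasseau \cite{KMR} proved symmetry breaking in the Gross--Neveu model with many components. A threefold crystal also occurs in the loop $O(n)$ model with large loop weight \cite{DPSS}. In Theorem \ref{thm:crystal}, by contrast, the loop weight $q+q^{-1}$ may be arbitrarily close to $2$.

\section{Preliminaries}

\subsection{Graphs}\label{ssec:graphs}

\begin{defi}
Tile the plane by unit equilateral triangles, called \emph{cells}. The honeycomb $\HH$ is the dual graph, so its vertices are cells and its edges are sides. Let $\Gamma$ be the group generated by the reflections in the lines of the tiling. It acts simply transitively on cells, and it preserves the type of each side. Its translation subgroup is $\Lambda$, which has six cells in a fundamental domain. We number the types so that they increase counterclockwise around black cells and clockwise around white cells. A translation of $\HH$ outside $\Lambda$ permutes the types cyclically.

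For a finite set $D$ of cells, $|\partial D|$ is the number of sides on its boundary. The edges of type $1$ form a dimer cover of $\HH$, that is, a tiling by lozenges. A \emph{flat sequence} is a sequence of topological discs $D_L$, each a union of these lozenges, with $|\partial D_L|/|D_L|\to0$. We write $G_L$ for the subgraph of $\HH$ induced by $D_L$.
\end{defi}

\subsection{Vertex weights}

An edge coloring of an $n$-multiweb is the same as a tuple $(M_1,\dots,M_n)$ of dimer covers with sum $m$. The \emph{state} of a vertex $v$ is the word $\sigma_v\in(\Z/3)^n$ whose $i$-th letter $\sigma_v^i$ is the type of the edge of $M_i$ at $v$. Let $\epsilon(a,a\pm1)=\pm1$ and $\epsilon(a,a)=0$, and put
$$
W(\sigma)=q^{\frac16\sum_{i<j}\epsilon(\sigma^i,\sigma^j)}.
$$

\begin{prop}\label{prop:weights}
For a multiweb $m$ in a finite subgraph of $\HH$, we have $\htrq(m)=\sum\prod_vW(\sigma_v)$, where the sum is over the edge colorings of $m$.
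\end{prop}

\begin{proof}
We use the formula of \cite[Section 3]{DKOPT} for the trace with Sikora's connection and a positive ciliation. Edges are drawn leaving black vertices and entering white vertices downward, and $\omega_e$ is the winding number of $e$. If $S_e$ is the set of colors on $e$ and the graph has $2N$ vertices, a coloring contributes $q$ to the power
$$
-N\binom n2+\sum_e\binom{m_e}2+\sum_v\ell_v-\sum_e\omega_e\sum_{i\in S_e}(n+1-2i).
$$
Here $\ell_v$ counts the pairs $i<j$ for which the edge of color $j$ lies strictly to the left of the edge of color $i$ at $v$.

This exponent is a sum over pairs $i<j$ of the exponent of $(M_i,M_j)$ in rank two. In that exponent a doubled edge contributes $0$. Orient each loop of $M_i\cup M_j$ so that $M_i$ runs from black to white. A vertex of the loop contributes $\frac12$ or $-\frac12$ according as the loop makes a clockwise or counterclockwise half turn there. An edge contributes minus its winding along the loop. So the loop contributes minus its rotation number.

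In the standard drawing of $\HH$ the loop turns by $\frac\pi3\epsilon(\sigma_v^i,\sigma_v^j)$ at $v$. The exponent is therefore $-\frac16\sum_v\sum_{i<j}\epsilon(\sigma^i_v,\sigma^j_v)$. Reversing the order of the colors removes the sign.
\end{proof}

\begin{defi}
A \emph{Gibbs measure} is a probability measure on $n$-tuples of dimer covers of $\HH$ whose conditional law in each finite set of vertices, given the rest, is proportional to $\prod_vW(\sigma_v)$. The multiplicity $m_e$ is the number of covers containing $e$.

Given a flat sequence, sample a tuple on $G_L$ with probability proportional to $\prod_vW(\sigma_v)$, and recenter it at a uniformly random point of $\Lambda\cap D_L$. A \emph{bulk limit} is a subsequential local limit of these laws. Bulk limits exist by compactness, and they are $\Lambda$-invariant Gibbs measures.
\end{defi}

\subsection{Periodic dimers}

Let $\aaa=\{y\in\R^3:y_1+y_2+y_3=0\}$. For $y\in\aaa$ put
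$$
\kappa(y)=e^{y_1}+e^{y_2}+e^{y_3},\qquad\psi(y)=\mu(\kappa(y)).
$$
Give a dimer cover the weight $e^{y_a/6}$ for each vertex at which its edge has type $a$. Let $Z_L(y)$ be the partition function on the torus $\HH/L\Lambda$.

By \cite[Theorem 3.5]{KOS}, $L^{-2}\log Z_L(y)$ converges to the average of $\log|P(z,w)|$ over $|z|=|w|=1$, where $P$ is the Kasteleyn determinant of $\HH/\Lambda$. This graph is $K_{3,3}$. Three of its dimer covers use a single type and have slope zero. The other three use one edge of each type and have the opposite sign. In suitable coordinates $\pm P=\kappa(y)-z-w-(zw)^{-1}$. Expanding the logarithm gives
\begin{equation}\label{eq:torus}
\lim_{L\to\infty}L^{-2}\log Z_L(y)=\psi(y).
\end{equation}
From \eqref{eq:muA} we have $\mu'(\kappa)=\kappa^{-1}\,{}_2F_1(\frac13,\frac23;1;27\kappa^{-3})$; see \cite{RV} for this Mahler measure. With $\eta=\kappa-3$, the standard expansion of the hypergeometric function gives
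\begin{equation}\label{eq:mulog}
\mu'(\kappa)=\frac1{2\sqrt3\pi}\log\frac{27}\eta+O\Big(\eta\log\frac1\eta\Big),\qquad\mu''(\kappa)\sim-\frac1{2\sqrt3\pi\eta}\qquad(\eta\downarrow0).
\end{equation}

Thus $\psi$ is convex and continuously differentiable on $\aaa$. Define $\pp(y)=(\frac13,\frac13,\frac13)+\nabla\psi(y)$, so that for $y\neq0$
$$
\pp_a(y)=\tfrac13+\mu'(\kappa(y))\big(e^{y_a}-\tfrac13\kappa(y)\big).
$$
The group $\Gamma$ is transitive on the vertices of the torus, so the type at a vertex has the same law at every vertex. By convexity this law converges to $\pp(y)$.

Let $\mathcal S$ be the simplex of probability vectors on $\Z/3$, and define the entropy
$$
s(p)=\inf_{y\in\aaa}\big(\psi(y)-y\cdot p\big),\qquad p\in\mathcal S .
$$
It is concave and upper semicontinuous. Since $\psi(y)\geq\max_ay_a$, we have $0\leq s\leq\mu(3)$. By Legendre duality,
\begin{equation}\label{eq:legendre}
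s(p)+y\cdot p\leq\psi(y),\quad\text{with equality if and only if }p=\pp(y).
\end{equation}
In particular the entropy of the torus measure is $L^2s(\pp(y))+o(L^2)$.

\section{Chessboard estimates}\label{sec:chess}

\subsection{Cell weights}

\begin{defi}
Fix a finite set $\Sigma$. A \emph{cell weight} is a function $T:\Sigma^3\to[0,\infty)$, whose $a$-th argument sits on the side of type $a$. Given a finite set $D$ of cells and a cell weight $T_v$ for each $v\in D$, let $Z(D;T_\bullet)$ be the sum of $\prod_vT_v$ over all assignments of elements of $\Sigma$ to the sides of these cells. Boundary sides are summed over as well. Let $\Delta_\ell$ be a lattice triangle of side $\ell$, which has $\ell^2$ cells, and put
$$
\|T\|=\limsup_{\ell\to\infty}Z(\Delta_\ell;T)^{1/\ell^2}.
$$
\end{defi}

We regard $W$ as a cell weight. Here $\Sigma$ is the set of subsets of $\{1,\dots,n\}$, and $W$ vanishes unless its three arguments partition the colors. Repeated reflections of $\Delta_\ell$ in its sides tile the plane and preserve types. We call these copies \emph{$\ell$-tiles}.

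\begin{prop}\label{prop:chess}
Let $\mathcal T$ be a finite set of cell weights, and let $z_T>0$ satisfy $z_T\geq\|T\|$ for $T\in\mathcal T$. For every $\gamma>0$ there is $C$ such that, for all $D$ and all choices of $T_v\in\mathcal T$,
$$
Z(D;T_\bullet)\leq e^{\gamma|D|+C|\partial D|}\prod_{v\in D}z_{T_v}.
$$
Consequently $\|T_1+\dots+T_k\|\leq\|T_1\|+\dots+\|T_k\|$.
\end{prop}

\begin{proof}
Rescale so that every $z_T=1$. Add to $\mathcal T$ the indicator of one constant triple, whose partition function is always $1$. Let $U(D)$ be the number of sides shared by two cells of $D$ that carry different weights. For $\lambda\geq0$ define
$$
\Phi_\lambda(D)=\max_{T_\bullet}\big(\log Z(D;T_\bullet)-\lambda U(D)\big).
$$
Then $0\leq\Phi_\lambda(D)\leq C_0|D|$. Moreover $\Phi_\lambda$ is subadditive on disjoint unions, because boundary sides are summed freely. Cutting $D$ into the $\ell$-tiles it contains and the remaining cells gives
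\begin{equation}\label{eq:tiling}
\Phi_\lambda(D)\leq\frac{\Phi_\lambda(\Delta_\ell)}{\ell^2}\,|D|+C_\ell|\partial D| .
\end{equation}
Hence $\Phi_\lambda(\Delta_\ell)/\ell^2$ converges to its infimum $P(\lambda)$. By \eqref{eq:tiling} it suffices to prove $P(0)\leq0$.

We claim that $P(\lambda)\leq P(\lambda')$ for $\lambda'=\frac32\lambda$. Take weights on $\Delta_L$ that attain $\Phi_\lambda(\Delta_L)$. At least a third of the sides counted by $U$ have the same direction, which we call horizontal. Cut $\Delta_L$ into horizontal strips $R_1,\dots,R_L$. Then
$$
\sum_jU(R_j)\leq\tfrac23U(\Delta_L).
$$
Summing over its nonhorizontal sides, the strip $R_j$ defines a nonnegative matrix $X_j$, indexed by the values on its lower and upper sides. In terms of operator norms,
$$
Z(\Delta_L;T_\bullet)\leq|\Sigma|^{L/2}\prod_j\|X_j\|_{\mathrm{op}}.
$$

Reflect $R_j$ repeatedly in horizontal lines, together with its weights, to form a stack $R_{j,k}$ of $2k$ strips. A reflected strip has the transposed matrix, so
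$$
\|X_j\|_{\mathrm{op}}^{2k}\leq\mathrm{Tr}\big((X_jX_j^{\mathsf T})^k\big)\leq Z(R_{j,k};T_\bullet).
$$
Mirror cells carry equal weights, so $U(R_{j,k})=2kU(R_j)$. Also $|\partial R_{j,k}|\leq4k+2L$. Apply \eqref{eq:tiling} with $\lambda'$ to $R_{j,k}$, divide by $2k$, and let $k\to\infty$:
$$
\log\|X_j\|_{\mathrm{op}}\leq\lambda'U(R_j)+\frac{\Phi_{\lambda'}(\Delta_\ell)}{\ell^2}|R_j|+2C_\ell .
$$
Summing over $j$ gives
$$
\Phi_\lambda(\Delta_L)\leq L^2\,\frac{\Phi_{\lambda'}(\Delta_\ell)}{\ell^2}+\big(2C_\ell+\log|\Sigma|\big)L .
$$
Letting $L\to\infty$ and then $\ell\to\infty$ proves the claim.

Now fix $\lambda>0$ and iterate the claim. For fixed $\ell$ and a large enough penalty, the maximum defining $\Phi(\Delta_\ell)$ is attained by a constant choice of weights. Therefore
$$
P(\lambda)\leq\max_{T\in\mathcal T}\ell^{-2}\log Z(\Delta_\ell;T)\quad\text{for every }\ell,
$$
and so $P(\lambda)\leq0$. Since $U(D)\leq\frac32|D|$, we get $P(0)\leq P(\lambda)+\frac32\lambda\leq\frac32\lambda$. Let $\lambda\downarrow0$.

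For the last statement, expand $Z(\Delta_\ell;T_1+\dots+T_k)$ into $k^{\ell^2}$ terms and bound each of them.
\end{proof}

\subsection{Boundary conditions}

\begin{lemma}\label{lem:single}
Let $T_y$ be the cell weight of a single dimer cover with vertex weights $e^{y_a/6}$. Then $\log\|T_y\|\leq\psi(y)/6$.
\end{lemma}

\begin{proof}
Fix values on the boundary of $\Delta_\ell$, and let $Z'$ be the resulting partition function. Reflect these values onto the boundaries of all $\ell$-tiles. The torus $\HH/L\ell\Lambda$ consists of $6L^2$ tiles, which can be filled independently. Thus $(Z')^{6L^2}\leq Z_{L\ell}(y)$, and $Z'\leq e^{\ell^2\psi(y)/6}$ by \eqref{eq:torus}. There are at most $2^{3\ell}$ choices of boundary values.
\end{proof}

\begin{prop}\label{prop:flat}
For every flat sequence, $|D_L|^{-1}\log\Zq(G_L)\to\log\|W\|$.
\end{prop}

\begin{proof}
The upper bound follows from Propositions \ref{prop:weights} and \ref{prop:chess}.

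For the lower bound, fix $\ell$. Choose boundary values on $\Delta_\ell$ whose partition function $Z'$ is at least $2^{-3\ell n}Z(\Delta_\ell;W)$. Take one filling of $\Delta_\ell$ with these boundary values, and reflect it over the plane. This gives $n$ periodic dimer covers of $\HH$. Each is invariant under a rotation of order three, so it has slope zero and a bounded height function $h_i$.

We use standard facts on height functions \cite{Thurston,CKP}. They are closed under pointwise maxima and minima. The lozenge tilings of $D_L$ have a largest and a smallest height function $h^\pm$, given by the extremal Lipschitz extensions of the boundary heights. The boundary heights of $D_L$ are those of the tiling of type $1$, hence are bounded. So $\pm h^\pm(x)\geq c\,\mathrm{dist}(x,\partial D_L)-C$ for absolute constants $c,C>0$.

It follows that $\max(h^-,\min(h_i,h^+))$ defines a dimer cover of $G_L$. It agrees with the $i$-th periodic cover outside a neighborhood of $\partial D_L$ whose width does not depend on $L$. Refill the $\ell$-tiles of $D_L$ outside this neighborhood independently. Only $o(|D_L|)$ cells lie in no such tile, and $W$ is bounded below on states. Hence
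$$
\liminf_{L\to\infty}|D_L|^{-1}\log\Zq(G_L)\geq\ell^{-2}\log Z'.
$$
Now let $\ell\to\infty$.
\end{proof}

From now on $f_n(q)=\log\|W\|$.

\begin{prop}\label{prop:prob}
Let $B$ be a set of states and $\beta>0$ a number with $\|W1_B\|\leq\beta\|W\|$. For every bulk limit $\nu$ and every finite set $S$ of cells,
$$
\nu(\sigma_v\in B\text{ for all }v\in S)\leq\beta^{|S|}.
$$
\end{prop}

\begin{proof}
Choose a finite index sublattice of $\Lambda$ whose translates of $S$ are disjoint, and fix one of its cosets. Let $I$ be the set of points $x$ in this coset with $S+x\subset D_L$. Let $X$ count those $x\in I$ for which all cells of $S+x$ have states in $B$.

Apply Proposition \ref{prop:chess} to $\{W,W1_B\}$, and use Proposition \ref{prop:flat} for the normalization. Any $k$ given points of $I$ are all counted with probability at most $e^{o(|D_L|)}\beta^{k|S|}$, uniformly in the choice of points. Expanding over subsets of $I$ gives, for $\gamma>0$,
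$$
\E(1+\gamma)^X\leq e^{o(|D_L|)}\big(1+\gamma\beta^{|S|}\big)^{|I|}.
$$
By Jensen's inequality, $\E(X)\log(1+\gamma)\leq|I|\log(1+\gamma\beta^{|S|})+o(|D_L|)$. Sum over the cosets, divide by $|\Lambda\cap D_L|$, and pass to the bulk limit. Then let $\gamma\downarrow0$.
\end{proof}

\section{The variational problem}\label{sec:var}

\subsection{Profiles}

\begin{defi}
A \emph{profile} is a measurable function $p:[0,1]\to\mathcal S$, up to null sets. Profiles form a compact metric space under
$$
d(p,p')=\max_a\max_\tau\Big|\int_0^\tau(p_a-p'_a)\Big| .
$$
Extend $\epsilon$ bilinearly to $\R^3$. Then $\epsilon(p,p')=p\cdot Jp'$, where $(Jp)_a=p_{a+1}-p_{a-1}$, and $|\epsilon|\leq1$ on $\mathcal S\times\mathcal S$. Put
$$
Q(p)=\iint_{\tau<\tau'}\epsilon(p(\tau),p(\tau'))\,d\tau\,d\tau',\qquad
\mathcal E_t(p)=\int_0^1s(p(\tau))\,d\tau+tQ(p).
$$
\end{defi}

The functional $Q$ is continuous. The entropy term is upper semicontinuous, because $s$ is concave and upper semicontinuous. Hence $\mathcal E_t$ attains its maximum. We write $\bar p=\int_0^1p$.

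\begin{theo}\label{theo:var}
For $t>0$ we have $\max\mathcal E_t=6F(t)$. There are exactly three maximizers $p^{t,b}$, indexed by $b\in\Z/3$, and they differ by cyclic shifts of the types. They are continuous, and $p=p^{t,b}$ satisfies
$$
\bar p_b=\tfrac13-2\delta(t),\qquad\bar p_{b\pm1}=\tfrac13+\delta(t),\qquad p_{b+1}(0)>p_{b+1}(1),\qquad p_{b-1}(0)<p_{b-1}(1).
$$
\end{theo}

The proof is in Section \ref{ssec:proofvar}. It uses two lemmas about $A$. Areas in $\aaa$ are measured by $dy_1\,dy_2$, which is invariant under permutations of the coordinates.

\begin{lemma}\label{lem:area}
For $\kappa>3$ and each $a$, the line $y_a=0$ cuts the convex set $\{\kappa(y)\leq\kappa\}$ into two pieces. The piece with $y_a\leq0$ has area $A(\kappa)$, and the other piece is strictly larger. Moreover $\kappa(y)=\kappa(-y)$ only if some $y_a$ vanishes.
\end{lemma}

\begin{proof}
On the slice $y_3=\log u$ the set is given by $2\cosh\frac{y_1-y_2}2\leq(\kappa-u)\sqrt u$. Integrating gives the formula for $A$. Next, on $\aaa$,
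$$
\kappa(y)-\kappa(-y)=8\prod_a\sinh(y_a/2),
$$
which proves the last statement. The three lines cut the set into six sectors. Let $\alpha$ be the area of a sector with two positive coordinates, and $\alpha'$ the area of a sector with one. The identity shows that $\alpha>\alpha'$. The two pieces have areas $\alpha+2\alpha'$ and $2\alpha+\alpha'$.
\end{proof}

At $y=0$ we have $\kappa(y)=3+y_1^2+y_1y_2+y_2^2+O(|y|^3)$. In polar coordinates one sees that $A$ is a smooth function of $\sqrt\eta$, where $\eta=\kappa-3$, and that
\begin{equation}\label{eq:Asmall}
A=\frac{\pi\eta}{\sqrt3}+O(\eta^{3/2}),\qquad A'=\frac\pi{\sqrt3}+O(\eta^{1/2}),\qquad A''=O(\eta^{-1/2}).
\end{equation}

\begin{lemma}\label{lem:mono}
The ratio $A'/\mu'$ has positive derivative and maps $(3,\infty)$ onto $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\mathcal Lg=((\kappa^3-27)g')'+\kappa g$. The hypergeometric equation says that $\mathcal L\mu'=0$. Differentiating \eqref{eq:muA} gives
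$$
A'=2\int_{u_0}^1\frac{du}Y,\qquad Y^2=u^2(\kappa-u)^2-4u .
$$
Direct differentiation verifies the identity
$$
\mathcal L\frac1Y=\frac{\partial}{\partial u}\,\frac{-\kappa u^5+\kappa^2u^4+18u^3-8\kappa u^2}{Y^3}.
$$
Write $A'$ as an integral along a locally fixed contour that starts at $u=1$, circles the simple zero $u_0$ of $Y^2$, and returns to $u=1$ with the opposite sign of $Y$. At $u=1$ the numerator above is $(\kappa-3)(\kappa-6)$, and $Y^2=(\kappa-3)(\kappa+1)$. Hence
$$
\mathcal LA'=\frac{2(\kappa-6)}{(\kappa-3)^{1/2}(\kappa+1)^{3/2}}.
$$

The Wronskian $w=(\kappa^3-27)(A''\mu'-A'\mu'')$ satisfies $w'=\mu'\,\mathcal LA'$. So $w$ has its minimum at $\kappa=6$. By \eqref{eq:mulog} and \eqref{eq:Asmall}, $w\to\frac92$ as $\kappa\downarrow3$.

The $j$-th Taylor coefficient of ${}_2F_1(\frac13,\frac23;1;\cdot)$ is at most $1/(j+1)$, by induction on $j$. For $0<\eta\leq3$ we have $1-27\kappa^{-3}\geq\eta/6$, and so $\mu'\leq\frac13(1+\log\frac6\eta)$. In the same range $|\mathcal LA'|\leq\frac34\eta^{-1/2}$. Therefore
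$$
w(6)\geq\frac92-\frac14\int_0^3\Big(1+\log\frac6\eta\Big)\frac{d\eta}{\sqrt\eta}=\frac92-\frac{\sqrt3}2(3+\log2)>0 .
$$
This proves that $(A'/\mu')'>0$. The ratio tends to $0$ at $\kappa=3$ by \eqref{eq:mulog}. It is unbounded, because $\mu\sim\log\kappa$ while the area $A$ has order $\log^2\kappa$ as $\kappa\to\infty$.
\end{proof}

So $\mu-A/2t$ increases up to a unique point $\kappa_t>3$ and then decreases, and $\kappa_t$ is analytic in $t$.

\subsection{Proof of Theorem \ref{theo:var}}\label{ssec:proofvar}

Let $p$ be a maximizer, and define
\begin{equation}\label{eq:y}
y(\tau)=tJ\Big(\int_\tau^1p-\int_0^\tau p\Big)\in\aaa .
\end{equation}
This is the gradient of $tQ$ at $p$. Since $Q$ is quadratic, $\int y\cdot p=2tQ(p)$. For any profile $p'$ and small $\gamma>0$, concavity of $s$ gives
$$
0\geq\mathcal E_t\big(p+\gamma(p'-p)\big)-\mathcal E_t(p)\geq\gamma\int_0^1\big(s(p')+y\cdot p'-s(p)-y\cdot p\big)+O(\gamma^2).
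$$
Take $p'=\pp(y)$ and use \eqref{eq:legendre}. We find that $p=\pp(y)$ almost everywhere. Hence
\begin{equation}\label{eq:ode}
y'=-2tJ\pp(y),\qquad y(1)=-y(0).
\end{equation}
Conversely, any solution of \eqref{eq:ode} satisfies \eqref{eq:y} with $p=\pp(y)$.

We compute $\mathcal E_t(\pp(y))$ for an arbitrary solution. As $J$ is antisymmetric, $\kappa(y(\tau))$ is a constant $\kappa$. If $\kappa=3$, then $y=0$ and the value is $\mu(3)$. Otherwise \eqref{eq:ode} reads
\begin{equation}\label{eq:volterra}
y_a'=-2t\mu'(\kappa)\big(e^{y_{a+1}}-e^{y_{a-1}}\big).
\end{equation}
In the coordinates $(y_1,y_2)$ this is the Hamiltonian flow of $\kappa(y)$, run at speed $2t\mu'(\kappa)$. It moves counterclockwise around the level curve.

We have $J^2=-3$ on $\aaa$, so $Jy'=6t\big(p-(\frac13,\frac13,\frac13)\big)$. Also $y\cdot Jy'=3(y_1y_2'-y_2y_1')$. Thus $\int y\cdot p=\mathcal A/t$, where $\mathcal A$ is the area swept by the segment from $0$ to $y(\tau)$. By \eqref{eq:legendre},
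$$
\mathcal E_t(p)=\mu(\kappa)-\int_0^1y\cdot p+tQ(p)=\mu(\kappa)-\frac{\mathcal A}{2t}.
$$

The endpoints are opposite and lie on the same level curve. By Lemma \ref{lem:area} they lie on a line $y_b=0$, and $\mathcal A\geq A(\kappa)$. Equality holds exactly when $y$ traverses the arc in $\{y_b\leq0\}$ once. This proves $\max\mathcal E_t\leq6F(t)$, with equality possible only for these three arcs at level $\kappa_t$.

By the coarea formula, the flow \eqref{eq:volterra} traverses such an arc in time $A'(\kappa)/(2t\mu'(\kappa))$. At $\kappa_t$ this time is $1$. So the three arcs do solve \eqref{eq:ode}, and they give exactly the maximizers.

Finally, consider the arc in $\{y_b\leq0\}$. It starts at a point with $y_b=0$ and $y_{b+1}=-y_{b-1}=v$. We have $v>0$ because $y_b'(0)<0$. Then $1+2\cosh v=\kappa_t$, so $v=3t\delta(t)$. The equation $y(0)=tJ\bar p$ now gives the stated values of $\bar p$. The two inequalities follow from $y(1)=-y(0)$ and the formula for $\pp$. \qed

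\begin{rema}
In the variables $e^{y_a}$, equation \eqref{eq:volterra} is the periodic Volterra lattice with three sites. It changes the edge weights of $\HH/\Lambda$ while preserving the spectral curve, as do the integrable flows of Goncharov and Kenyon \cite{GK}. Here the time variable of the flow is the color.
\end{rema}

\subsection{Stability}

We need control that is uniform as $t\to\infty$.

\begin{lemma}\label{lem:infty}
The maximum of $Q$ is $\frac14$. It is attained only by the three profiles $p^{\infty,b}$ that are concentrated on type $b+1$ during $[0,\frac12]$ and on type $b-1$ during $[\frac12,1]$.
\end{lemma}

\begin{proof}
Let $X_1,X_2,X_3$ be independent, with $X_a$ of density $p_a/\bar p_a$ (any density if $\bar p_a=0$). Put $P_a=\mathrm{Prob}(X_a<X_{a+1})$. Then
$$
Q(p)=\sum_a\bar p_a\bar p_{a+1}(2P_a-1).
$$
The three events cannot all occur, so $\sum_aP_a\leq2$. If $\bar p_c$ is the largest coordinate, it follows that
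$$
Q(p)\leq\bar p_c(1-\bar p_c)-\bar p_{c+1}\bar p_{c-1}\leq\tfrac14 .
$$
Equality forces $\bar p$ to be a permutation of $(\frac12,\frac12,0)$, and then the one relevant $P_a$ must equal $1$.
\end{proof}

\begin{prop}\label{prop:stable}
Fix $t_0>0$. The profiles $p^{t,b}$ are continuous in $t\in[t_0,\infty]$, and the following hold for all $t\in[t_0,\infty)$.
\begin{enumerate}
\item There is $r_0=r_0(t_0)>0$ such that $\max_\tau\big|\int_0^\tau(p^{t,b}_a-p^{t,b'}_a)\big|>2r_0$ for every type $a$ and all $b\neq b'$.
\item For each $r>0$ there is $\gamma=\gamma(t_0,r)>0$ such that $\min_bd(p,p^{t,b})\geq r$ implies $\mathcal E_t(p)\leq6F(t)-\gamma t$.
\end{enumerate}
\end{prop}

\begin{proof}
The functional $t^{-1}\mathcal E_t$ extends to $t=\infty$ as $Q$. It is upper semicontinuous in $p$. Since $s$ is bounded, it is continuous in $t\in[t_0,\infty]$, uniformly in $p$. So if $t_j\to t$ and the profiles $p_j$ maximize $t_j^{-1}\mathcal E_{t_j}$ up to $o(1)$, then every limit point of $(p_j)$ is one of the $p^{t,b}$.

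The profile $p^{t,b}$ is the only maximizer whose mean has its smallest coordinate at $b$. This gives continuity in $t$, and then (2) follows by compactness.

For (1), Theorem \ref{theo:var} and Lemma \ref{lem:infty} show that the single function $p^{t,b}_a$ determines $b$. Indeed, its mean is below $\frac13$ exactly when $b=a$, and its values near $0$ and $1$ distinguish the other two cases. Now use continuity and the compactness of $[t_0,\infty]$.
\end{proof}

Continuity at $t=\infty$ shows that $\delta(t)\to\frac16$. Lemma \ref{lem:infty} and $s\geq0$ give $F(t)\geq t/24$.

\section{Free energy and crystallization}

\subsection{Coarse graining the colors}

\begin{defi}
The \emph{profile of a state} $\sigma$ is concentrated on the type $\sigma^i$ during $[\frac{i-1}n,\frac in]$. Given $K\geq1$, divide the colors into $K$ consecutive blocks of sizes $n_k\leq\lceil n/K\rceil$, some possibly empty. The \emph{label} $\pi$ of a state records how many colors of each block have each type. There are at most $(n+1)^{2K}$ labels. Averaging the profile of the state over each block gives a profile $p^\pi$ that depends only on the label. We write $1_\pi$ for the indicator of the states with label $\pi$.
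\end{defi}

\begin{lemma}\label{lem:label}
For every label, $\displaystyle\log\|W1_\pi\|\leq\frac n6\,\mathcal E_t(p^\pi)+\frac{tn}{12K}$.
\end{lemma}

\begin{proof}
Let $\sigma$ have label $\pi$. Pairs of colors in different blocks contribute exactly $n^2Q(p^\pi)$ to $\sum_{i<j}\epsilon(\sigma^i,\sigma^j)$. The other pairs number at most $n^2/2K$. So
$$
\log W(\sigma)\leq\frac{tn}6Q(p^\pi)+\frac{tn}{12K}.
$$
Let $p^k$ be the value of $p^\pi$ on block $k$, and choose any $y^k\in\aaa$. For every state $\sigma$,
$$
1_\pi(\sigma)\leq\prod_k\Big(e^{-n_ky^k\cdot p^k/6}\prod_{i\in\text{block }k}e^{y^k_{\sigma^i}/6}\Big),
$$
since the right side is positive and equals $1$ on states with label $\pi$. The right side is a product over colors, so its partition function factors. Lemma \ref{lem:single} gives
$$
\log\|1_\pi\|\leq\frac16\sum_kn_k\big(\psi(y^k)-y^k\cdot p^k\big).
$$
The infimum over the $y^k$ is $\frac n6\int s(p^\pi)$.
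\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}

The limit exists by Proposition \ref{prop:flat}. We have $\max\mathcal E_t=6F(t)$, by Theorem \ref{theo:var} for $t>0$ and trivially for $t=0$. Since $W=\sum_\pi W1_\pi$, Proposition \ref{prop:chess} and Lemma \ref{lem:label} give
$$
f_n(q)\leq nF(t)+\frac{tn}{12K}+2K\log(n+1).
$$
The upper bound follows on taking for $K$ the least positive integer with $K^2\geq tn/(24\log(n+1))$.

For the lower bound, consider the weights $\prod_vW(\sigma_v)$ on the torus $\HH/L\Lambda$. Their sum is at most the partition function of a fundamental domain with free boundary. By Proposition \ref{prop:chess}, its logarithm is at most $6L^2f_n(q)+o(L^2)$. On the other hand, the logarithm is at least the entropy plus the expected logarithmic weight of any probability measure on configurations. Take the colors independent, with color $i$ following the torus dimer measure with parameter $y^i$. As $L\to\infty$ we obtain
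$$
6f_n(q)\geq\sum_is(\pp(y^i))+\frac tn\sum_{i<j}\epsilon\big(\pp(y^i),\pp(y^j)\big).
$$
Let $p=\pp(y)$ maximize $\mathcal E_t$. Put $y^i=y(\tau_i)$, with the $\tau_i$ independent and uniform in $[\frac{i-1}n,\frac in]$, and take expectations. The first sum becomes $n\int s(p)$. The second becomes $n^2Q(p)$, apart from the pairs of times in a common interval, which contribute at most $n/2$ in absolute value. Hence $6f_n(q)\geq6nF(t)-t/2$.

Uniqueness of $\kappa_t$ and analyticity come from Lemma \ref{lem:mono}. As $t\downarrow0$ we have $\eta=\kappa_t-3\to0$. By \eqref{eq:mulog} and \eqref{eq:Asmall},
$$
\frac{\pi^2}t=\frac{2\pi^2\mu'}{A'}=\log\frac{27}\eta+o(1),
\qquad
6\big(F(t)-F(0)\big)=\mu(\kappa_t)-\mu(3)-\frac{A\mu'}{A'}\sim\frac\eta{2\sqrt3\pi}.
$$
So $\eta\sim27e^{-\pi^2/t}$, which gives the stated asymptotics of $F$. Those of $\delta$ follow from $\eta\sim(3t\delta)^2$. \qed

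\begin{rema}
For every $\rho>0$, all large $n$, and then all large $L$, the Laurent polynomial $\Zq(G_L)$ has a complex zero with $|n\log q|<\rho$. Otherwise, along a sequence with $n\to\infty$ and $L$ growing fast enough, the functions $(n|D_L|)^{-1}\log\Zq(G_L)$ would be holomorphic in $|t|<\rho$, with real parts bounded above and bounded values at $0$. A subsequence would converge to a holomorphic extension of $F$. This is impossible, since $F-F(0)$ is nonzero and vanishes to infinite order at $0$.
\end{rema}

\subsection{Proof of Theorem \ref{thm:crystal}}

We may assume $r\leq r_0$, with $r_0$ as in Proposition \ref{prop:stable}. Call a cell \emph{good of phase $b$} if the profile of its state is within distance $r$ of $p^{t,b}$. Call it \emph{bad} if there is no such $b$.

The $a$-th coordinate of the profile of a cell depends only on the set of colors on its side of type $a$. Two adjacent cells therefore share one coordinate of their profiles. By Proposition \ref{prop:stable}(1), the phase of a good cell is unique, and \emph{adjacent good cells have the same phase}. By Theorem \ref{theo:var}, the three edges at a good cell of phase $b$ satisfy the inequalities of the theorem.

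Next we bound the weight of the set $B$ of bad states. Let $\gamma=\gamma(t_0,r/2)$ be given by Proposition \ref{prop:stable}(2), and fix $K\geq\max(4/r,1/\gamma)$. For $n\geq K$, the profile of a state with label $\pi$ is within $2/K$ of $p^\pi$. So the label of a bad state satisfies $\mathcal E_t(p^\pi)\leq6F(t)-\gamma t$. Proposition \ref{prop:chess}, Lemma \ref{lem:label} and the lower bound of Theorem \ref{thm:free} give
$$
\frac{\|W1_B\|}{\|W\|}\leq(n+1)^{2K}\exp\Big(-\frac{\gamma tn}6+\frac{tn}{12K}+\frac t{12}\Big).
$$
For large $n$ and all $t\geq t_0$, this is at most $\beta=e^{-\gamma tn/24}$.

Let $\nu$ be a bulk limit. By Proposition \ref{prop:prob}, any $k$ given cells are all bad with probability at most $\beta^k$. Group the bad cells into clusters, joining two cells if they share a corner. Each cell has $12$ such neighbors, so at most $(12e)^k$ connected sets of size $k$ contain a given cell. For large $n$, the probability that a given cell is bad or is surrounded by a bad cluster is thus at most
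$$
\sum_{k\geq1}Ck^2(12e\beta)^k=O(\beta).
$$
By the same count, almost surely all bad clusters are finite, and only finitely many surround any cell. By planarity, the cells that are neither bad nor surrounded form a connected subgraph of $\HH$, which is the only infinite component of good cells. All its cells have one phase $b$. This proves the statement about bulk limits.

The existence of an infinite component of good cells of phase $b$ is a $\Lambda$-invariant tail event. For some $b$ it has probability at least $\frac13$. Conditioning on it gives a $\Lambda$-invariant Gibbs measure $\nu_b$, under which each cell is good of phase $b$ with probability $1-O(\beta)$. The weight $W$ is invariant under cyclic shifts of the types. Translating $\nu_b$ by vectors outside $\Lambda$ therefore gives Gibbs measures of the other two phases. The three measures are distinct, and the theorem holds with $c=\gamma/25$ once $n_0$ is large enough. \qed

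\section{Example: the square grid}

We prove Theorem \ref{thm:square} by listing the changes to the argument above.

\subsection{Reduction to profiles}

Cells are now unit squares, $\Gamma$ is generated by the reflections in the grid lines, and $\Lambda=2\Z^2$. Give the sides of one cell the types $\pm e_1,\pm e_2$, according to their outward normals, and transport the types by $\Gamma$. A loop turns by $\pm\frac\pi2$ or $0$ at a vertex. So Proposition \ref{prop:weights} holds with
$$
W(\sigma)=q^{\frac14\sum_{i<j}\det(\sigma^i,\sigma^j)}.
$$
Replace $\aaa$ by $\R^2$, the simplex by the convex hull of the four types, $\epsilon$ by $\det$, and the number $6$ by $4$. With vertex weights $e^{y\cdot\sigma/4}$, the Kasteleyn determinant of the $2\times2$ torus is, up to signs of the variables,
$$
\kappa(y)-z-z^{-1}-w-w^{-1},\qquad\kappa(y)=2\cosh y_1+2\cosh y_2 .
$$
Thus $\psi(y)=\mu_\square(\kappa(y))$, and the mean type is $\pp(y)=\nabla\psi(y)$.

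In Section \ref{sec:chess}, take $\Delta_\ell$ to be a square. There are two directions of strips, and the proof of Proposition \ref{prop:chess} works with $\lambda'=2\lambda$ and $U(D)\leq2|D|$. In Proposition \ref{prop:flat}, a half turn replaces the rotation of order three, and the $2L\times2L$ square has bounded boundary heights. There are at most $(n+1)^{3K}$ labels. The proof of Theorem \ref{thm:free} then gives
$$
\frac{f_n^\square(e^{t/n})}n\longrightarrow\frac14\max\mathcal E_t .
$$

\subsection{The maximizers}

Now $J(p_1,p_2)=(p_2,-p_1)$, so $J^2=-1$. As in Section \ref{ssec:proofvar}, a maximizer solves \eqref{eq:ode}, and a solution at level $\kappa$ that sweeps area $\mathcal A$ has value $\mu_\square(\kappa)-\mathcal A/2t$. The level curves are centrally symmetric. Hence $\mathcal A\geq A_\square(\kappa)$, with equality for every half turn.

With $\eta=\kappa-4$, we have
$$
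\mu_\square'(\kappa)=\frac1\kappa\,{}_2F_1\Big(\frac12,\frac12;1;\frac{16}{\kappa^2}\Big)=\frac1{4\pi}\log\frac{32}\eta+O\Big(\eta\log\frac1\eta\Big),\qquad A_\square'(\kappa)=\frac\pi2+O(\eta).
$$
At infinity, $\mu_\square\sim\log\kappa$ and $A_\square$ has order $\log^2\kappa$. So $\mu_\square-A_\square/2t$ attains its maximum at some $\kappa>4$. There $A_\square'=2t\mu_\square'$, which says that a half turn takes time $1$. This proves the formula in Theorem \ref{thm:square}.

At a maximum, $A_\square\leq2t(\mu_\square-\mu_\square(4))$, which forces $\eta\to0$ as $t\downarrow0$. The equation $A_\square'=2t\mu_\square'$ then gives $\eta\sim32e^{-\pi^2/t}$. The maximum exceeds $\mu_\square(4)$ by $(1+o(1))\eta/4\pi$, and dividing by $4$ completes the proof. \qed

\begin{rema}
The exponent $\pi^2/t$ is the same on both graphs. On the square grid, however, the half turn can start anywhere on its level curve. The maximizers then come in continuous families, so the proof of Theorem \ref{thm:crystal} does not apply. Whether the square grid crystallizes at fixed $t$ and large finite $n$ remains open.
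\end{rema}

\end{document}
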